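# Twisted affine Yangians and rectangular W-algebras of types B, C and D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda mapped a twisted affine Yangian to the current algebra of the W-algebra of $\mathfrak{so}_{nl}$ with Jordan type $(l^n)$, for $n$ and $l$ even. We construct such a homomorphism for every orthogonal or symplectic rectangular W-algebra with $n\ge3$, at every level. We determine exactly when it is surjective and, away from one exceptional level, describe its kernel. We also prove that the twisted affine Yangian is itself the current algebra of a freely generated vertex algebra.

## 1. Introduction

Fix $n\ge 3$ and a nondegenerate bilinear form on $\mathbb C^n$, symmetric ($\epsilon=1$) or skew ($\epsilon=-1$). Write $M^*$ for the adjoint of a matrix and put $\theta M=-M^*$. Let $\mathfrak{sl}_n=\mathfrak k\oplus\mathfrak m$ be the decomposition into the $\pm1$ eigenspaces of $\theta$. Put $\mathfrak a_r=\mathfrak k$ for odd $r$ and $\mathfrak a_r=\mathfrak m\oplus\mathbb C1$ for even $r$. Let $\mathfrak a_r^0$ be the traceless part of $\mathfrak a_r$.

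Give the irreducible $\mathfrak{sl}_2$-module $\mathbb C^l$ its invariant form. The Lie algebra $\mathfrak g$ of the product form on $\mathbb C^l\otimes\mathbb C^n$ contains a nilpotent $f\in\mathfrak{sl}_2$ of type $(l^n)$. Up to automorphism, the following table lists all orthogonal and symplectic nilpotents of this type.

| $\mathfrak k$ | $l$ | $\mathfrak g$ | $\alpha$ |
|---|---|---|---|
| $\mathfrak{sp}_n$ | even | $\mathfrak{so}_{nl}$ | $k+(l-1)n-2$ |
| $\mathfrak{so}_n$ | odd | $\mathfrak{so}_{nl}$ | $k+(l-1)n-2$ |
| $\mathfrak{so}_n$ | even | $\mathfrak{sp}_{nl}$ | $2k+(l-1)n+2$ |
| $\mathfrak{sp}_n$ | odd | $\mathfrak{sp}_{nl}$ | $2k+(l-1)n+2$ |

Let $\mathcal W_l=\mathcal W^k(\mathfrak g,f)$, where level $k$ means the form $\frac k2\operatorname{tr}$ on $\mathfrak{so}$ and $k\operatorname{tr}$ on $\mathfrak{sp}$. Write $\mathcal U(V)$ for the current algebra (universal enveloping algebra) of a vertex algebra $V$. Let $TY_\alpha$ be the twisted affine Yangian of $\mathfrak k$ with parameters $\varepsilon_1=-\alpha/n$, $\varepsilon_2=1+\alpha/n$ (see §3). We have rescaled $\hbar\neq0$ to $1$.

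### Previous results

Brown [B] realized the finite W-algebras of all four rows as quotients of twisted Yangians. In the affine setting, Ueda [U1] constructed $TY_\alpha\to\mathcal U(\mathcal W_l)$ for the first row and proved surjectivity when $\alpha\ne0$. This is still the result quoted in [CKL2, U3]. The only further case I know is reported in [U3]: a homomorphism from a differently defined algebra for $(\mathfrak{sp}_{16},(2^8))$.

Type A is treated in [U2, KU], and Gaiotto–Rapčák–Zhou [GRZ] relate the type A affine Yangian to a matrix $\mathcal W_\infty$-algebra. Universal two-parameter vertex algebras corresponding to $\mathfrak k=\mathfrak{so}_1$ and $\mathfrak{sp}_2$ were constructed in [KL, CKL1]. For expectations in higher rank, see [CHU, CKL2].

### New results

**Theorem A.** In all four rows, for all $l\ge1$ and $k\in\mathbb C$, there is a continuous homomorphism
$$\Phi_l:TY_\alpha\to\mathcal U(\mathcal W_l),$$
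given explicitly on generators in §§3–4. It is surjective if and only if $l=1$ or $\alpha\ne0$. In the remaining cases its image is not even dense.

**Theorem B.** There is a vertex algebra $\mathcal T$ over $\mathbb C[\mathsf a^{\pm1},\Lambda]$, freely generated by one copy of $\mathfrak a_r$ in each weight $r\ge1$, with the following property. For $\alpha\ne0$ and $\mathcal T_\alpha=\mathcal T/(\mathsf a-\alpha)$, there is an isomorphism of topological algebras
$$TY_\alpha\cong\mathcal U(\mathcal T_\alpha),$$
sending the central element $\mathbf c$ of $\widehat{\mathfrak k}$ to $\alpha\Lambda$. Moreover $TY_0\cong TY_{-n}$.

**Theorem C.** Let $\alpha\ne0$. Put $c_l=l\alpha/2$ for even $l$ and $c_l=l\alpha/2+\epsilon$ for odd $l$. Then $\Phi_l$ is induced by a surjection $\mathcal T_\alpha/(\alpha\Lambda-c_l)\to\mathcal W_l$. The kernel of this surjection begins in weight $l+1$, with a copy $\{z(x)\}$ of $\mathfrak a_{l+1}$. The kernel of $\Phi_l$ is the closed ideal generated by $\mathbf c-c_l$ and the modes of $z(x)$, $x\in\mathfrak a^0_{l+1}$.

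As in [B, KU, U1], we use coproducts and evaluation maps. For odd $l$ this requires an evaluation map for $TY_\alpha$ itself, which is defined as a subalgebra and not by relations. We obtain that map by interpolating the even case in $l$ and specializing at a point where a null vector appears. We use no theorem of [U1]. The cases $n\le2$ are not treated.

## 2. Current algebras

Our vertex algebras are graded by nonnegative integer weights, with central weight-zero part $V_0$. The mode $a_p=a_{(p+\operatorname{wt}a-1)}$ has degree $p$, and
$$[a_p,b_q]=\sum_{i\ge0}\binom{p+\operatorname{wt}a-1}{i}(a_{(i)}b)_{p+q}.\tag{1}$$

We complete graded algebras degreewise as in [MNT]. Thus a completed algebra $U$ has basic neighbourhoods of zero $N_m$, $m\ge0$, where $N_m$ is the closed left ideal generated by the elements of degree $>m$. Graded homomorphisms extend to completions and preserve the $N_m$. Put $M_m(V)=\mathcal U(V)/N_m$, with cyclic vector $1_m$.

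Given elements $E^i_p$ of degree $p$, order them lexicographically by $(p,i)$. Call an increasing monomial *$m$-standard* if the positive degrees in it sum to at most $m$. All other increasing monomials kill $1_m$.

**Lemma 1.** If homogeneous states $w^i$ of positive weight strongly generate $V$ over $V_0$, then the $m$-standard monomials in their modes span $M_m(V)$ over $V_0$.

*Proof.* Filter $M_m(V)$ by the total weight of the states whose modes are applied to $1_m$. A mode of a weight $d$ state acts on any given vector as a finite combination of products of modes of the $w^i$, of total weight at most $d$. By (1), reordering a product changes it by terms of lower total weight. Induct. ∎

Let $\mathcal A$ be a universal affine vertex algebra on a finite-dimensional Lie algebra $\mathfrak l$. The *symbol map*
$$\sigma:\mathcal A\to\mathcal A/C_2\mathcal A=\mathbb C[\mathfrak l^*]$$
discards terms containing derivatives. It satisfies $\sigma(a_{(0)}b)=\{\sigma a,\sigma b\}$.

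Filter $\mathcal A$ by *length*, the number of current modes. The associated graded algebra is the algebra of differential polynomials on $\mathfrak l^*$. Suppose homogeneous states $w^i$ have algebraically independent symbols. Then the $\partial^s\sigma(w^i)$ are algebraically independent, by the Jacobian criterion. So the ordered normally ordered monomials in the $\partial^sw^i$ (*PBW monomials*) have linearly independent leading terms.

**Lemma 2.** Suppose $E^i_p\in\mathcal U(\mathcal A)$ equals $(a^{i,p})_p$ plus degree $p$ modes of states of lower weight, where $\operatorname{wt}a^{i,p}=d_i>0$. Suppose there is $\zeta\in\mathfrak l^*$ at which, for each $p$, the differentials of the $\sigma(a^{i,p})$ are linearly independent. Then the $m$-standard monomials in the $E^i_p$ are linearly independent in $M_m(\mathcal A)$.

In particular, this holds for the modes of homogeneous states with algebraically independent symbols.

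*Proof.* By the PBW theorem, the length filtration gives
$$\operatorname{gr}M_m(\mathcal A)=\operatorname{Sym}(\mathfrak l[t^{\pm1}])/I_m,$$
where $I_m$ is spanned by the monomials that are not $m$-standard. The operator $E^i_p$ raises length by at most $d_i$. On the graded module it multiplies by the coefficient of $z^{-p}$ in $\sigma(a^{i,p})$, after each $x\in\mathfrak l$ is replaced by $\sum_q x_qz^{-q}$.

Expand in the variables $x_0-\zeta(x)$ and $x_q$ ($q\ne0$). The ideal $I_m$ is homogeneous in these variables. For $p=0$, subtract the constant terms of our coefficients. This is a triangular change of the standard monomials. The lowest terms of the coefficients with index $p$ are now independent linear forms in the variables with index $p$. Standard monomials in these forms are independent modulo $I_m$. ∎

**Lemma 3.** Let $P$ be a closed graded subalgebra of a completed algebra. A continuous graded homomorphism $\phi:P\to\mathcal U(V)$ with dense image is surjective.

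*Proof.* Modulo $N_{m+1}$, a homogeneous element of $N_m$ is a finite sum of products $FF'$ with $\deg F'>m$. Approximating the factors, we see that it is congruent modulo $N_{m+1}$ to $\phi(G_m)$, with $G_m\in P\cap N_m$. Approximate a given element modulo $N_0$ and then correct it successively. The series $\sum G_m$ converges in $P$. ∎

## 3. The twisted affine Yangian

### Linear algebra

Take the form on $\mathbb C^n$ antidiagonal, so that $\theta h_i=h_{n-i}$ for $h_i=E_{ii}-E_{i+1,i+1}$. Let $e_\mu$, $u_\mu$, $y_\mu$ be orthonormal bases of $\mathfrak{gl}_n$, $\mathfrak k$, $\mathfrak m$ for the trace form. Repeated indices $\mu$ are summed. Then
$$e_\mu Me_\mu=\operatorname{tr}M,\qquad u_\mu Mu_\mu=\tfrac12(\operatorname{tr}M-\epsilon M^*).\tag{2}$$
Hence $(\operatorname{ad}u_\mu)^2$ acts on $\mathfrak k,\mathfrak m$ by $n-2\epsilon,\ n$, and $(\operatorname{ad}y_\mu)^2$ acts by $n+2\epsilon,\ n$. The $\mathfrak k$-module $\mathfrak m$ is irreducible and does not occur in $\mathfrak k\oplus\mathbb C$.

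Write $[x,y]_+=xy+yx$. For states, write $a\circ b=\frac12(a_{(-1)}b+b_{(-1)}a)$. Let $A=A_\alpha$ be the universal affine vertex algebra of $\mathfrak{gl}_n$ with form $\kappa(x,y)=\alpha\operatorname{tr}xy+\operatorname{tr}x\operatorname{tr}y$. In $A$ put
$$D(y)=\tfrac12(ye_\mu)\circ e_\mu\quad(y\in\mathfrak{sl}_n),\qquad R(y)=\tfrac12u_\mu\circ[u_\mu,y]\quad(y\in\mathfrak m).$$

### The affine Yangian

Let $(a_{ij})$ be the Cartan matrix of $\widehat{\mathfrak{sl}}_n$. Put $m_{ij}=\delta_{j,i-1}-\delta_{j,i+1}$ and $\nu=(\varepsilon_1-\varepsilon_2)/2=-\alpha/n-1/2$. Guay's affine Yangian $Y_\alpha$ has generators $x^\pm_{i,r},h_{i,r}$ ($i\in\mathbb Z/n$, $r\ge0$). Its relations are the symmetrized Serre relations together with
$$[h_{i,r},h_{j,s}]=0,\qquad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},$$
$$[g_{i,r+1},x^\pm_{j,s}]-[g_{i,r},x^\pm_{j,s+1}]=\pm\tfrac{a_{ij}}2[g_{i,r},x^\pm_{j,s}]_+-m_{ij}\nu[g_{i,r},x^\pm_{j,s}]\qquad(g=h,\ x^\pm).$$
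The generators with $r=0$ give $\widehat{\mathfrak{sl}}_n=\mathfrak{sl}_n[t^{\pm1}]\oplus\mathbb C\mathbf c$. Give $x^\pm_{0,r}$ degree $\pm1$ and the other generators degree $0$. Let $\widehat Y_\alpha$ be the completion.

We use three known results. Below, $\gamma$ runs over the positive real roots, $(x_\gamma,x_{-\gamma})=1$, and $1\le i<n$.

**(Y1) Coproduct** ([G, GNW]; see [KU, §7], which uses the opposite order). There is a graded homomorphism $\Delta:Y_\alpha\to Y_\alpha\widehat\otimes Y_\alpha$ for which $\widehat{\mathfrak{sl}}_n$ is primitive and
$$\Delta h_{i,1}=h_{i,1}\otimes1+1\otimes h_{i,1}+h_i\otimes h_i-\sum_\gamma\gamma(h_i)\,x_{-\gamma}\otimes x_\gamma.$$

**(Y2) Evaluation** ([G]; [K, Theorem 3.8]). Put $P_{ab}=\sum_s(E_{ba})_{-s}(E_{ab})_s$, summed over $s\ge0$ if $a<b$ and over $s\ge1$ otherwise. For each $\xi\in\mathbb C$ there is a graded homomorphism $\operatorname{ev}_\xi:Y_\alpha\to\mathcal U(A)$ with $xt^p\mapsto x_p$, $\mathbf c\mapsto\alpha$ and
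$$h_{i,1}\mapsto(\xi+i\alpha/n)h_i+E_{ii}h_i+\sum_b(P_{bi}-P_{b,i+1}).$$

**(Y3) Classical limit** ([MRY]; [GRW, §§2.2, 4]). Filter $Y_\alpha$ by the index $r$. The leading parts of the relations do not involve $\alpha$, and they present the Lie algebra
$$\mathfrak s=\mathfrak{sl}_n\otimes\mathcal O\ \oplus\ \Omega^1_{\mathcal O}/d\mathcal O,\qquad\mathcal O=\mathbb C[t^{\pm1},\mathsf v],$$
with $[xF,yG]=[x,y]FG+\operatorname{tr}(xy)\,G\,dF$. Thus $U(\mathfrak s)$ surjects onto $\operatorname{gr}Y_\alpha$, and $h_i\mathsf v$ maps to the class of $h_{i,1}$.

Following [GNW, BR, U1], define linear maps on diagonal matrices by
$$\mathbf J(h_i)=h_{i,1}-\tfrac12h_i^2+\tfrac12\sum_\gamma\gamma(h_i)x_{-\gamma}x_\gamma+(i-\tfrac n2)\nu h_i,$$
$$\mathbf B(h)=\mathbf J(h)+R(h)_0\qquad(h\in\mathfrak m\text{ diagonal}).$$
Here $R(h)_0$ is formed from the currents of $\widehat{\mathfrak{sl}}_n$. It equals $\frac14[\Omega,h]$, where $\Omega=(u_\mu\circ u_\mu)_0$.

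**Definition.** $TY_\alpha$ is the closed subalgebra of $\widehat Y_\alpha$ generated by $\widehat{\mathfrak k}=\mathfrak k[t^{\pm1}]\oplus\mathbb C\mathbf c$ and the $\mathbf B(h)$.

For $\mathfrak{sp}_n$ this is Ueda's definition. He omits the last term of $\mathbf J$, but that changes $\mathbf B(h_i-h_{n-i})$ only by a multiple of $h_i+h_{n-i}\in\mathfrak k$.

Replacing $\alpha$ by $-\alpha-n$ negates $\nu$. So the diagram flip $i\mapsto-i$, with suitable signs on the $x^\pm_{i,r}$, gives an isomorphism $\vartheta:Y_\alpha\to Y_{-\alpha-n}$ extending $\theta$. It sends $\mathbf J(h)$ to $\mathbf J(\theta h)$. Hence it fixes $\widehat{\mathfrak k}$ and negates $\mathbf B(h)$, and
$$TY_\alpha\cong TY_{-\alpha-n}.\tag{3}$$
In particular, the sign convention for $m_{ij}$ does not affect $TY_\alpha$ up to isomorphism.

### Pairs

A *pair* on a vertex algebra $V$ consists of currents $j:\mathfrak k\to V_1$ of level $c\operatorname{tr}$, with $c\in V_0$, and a $\mathfrak k$-equivariant map $B:\mathfrak m\to V_2$. Call it *admissible* if
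$$xt^p\mapsto j(x)_p,\qquad\mathbf c\mapsto c,\qquad\mathbf B(h)\mapsto B(h)_0\tag{4}$$
defines a homomorphism $TY_\alpha\to\mathcal U(V)$ taking $TY_\alpha\cap N_m$ into $N_m$ for all $m$.

Equivalently, every homogeneous noncommutative polynomial in the generators that lies in $N_m\subset\widehat Y_\alpha$ still lies in $N_m$ after the substitution (4). The image of an admissible pair under a graded vertex algebra homomorphism is admissible.

Given a pair on $V$, let $V\star A$ denote $V\otimes A$ with the pair
$$\begin{aligned}j'(x)&=j(x)+x,\\ B'(y)&=B(y)+j(u_\mu)\otimes[u_\mu,y]+D(y)+R(y)-\Big(c+\frac{\alpha-\epsilon}2\Big)\partial y.\end{aligned}\tag{5}$$
Its level is $c+\alpha$.

Call a graded homomorphism $Y_\alpha\to\mathcal U(V)$ *local* if $xt^p\mapsto j(x)_p$ and $\mathbf J(h)\mapsto Q(h)_0$, for currents $j:\mathfrak{sl}_n\to V_1$ of numerical level and an equivariant map $Q:\mathfrak{sl}_n\to V_2$. It yields the admissible pair $(j|_{\mathfrak k},\,Q+R)$, with $R$ formed from the currents $j$. Call such pairs *restricted*. The zero pair on $\mathbb C$ is restricted, by the counit.

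**Lemma 4.** If the pair on $V$ is restricted, so is the pair on $V\star A$. If $(j,B)$ is restricted for the parameter $-\alpha-n$, then $(j,-B)$ is restricted for $\alpha$.

*Proof.* For the second statement, compose with $\vartheta$.

For the first, put $G_i=\frac12E_{ii}^2+\frac12\sum_b(P_{ib}+P_{bi})$. By (Y2),
$$\operatorname{ev}_\xi\mathbf J(h_i)=G_i-G_{i+1}+(\xi-\tfrac i2-\tfrac{n\nu}2)h_i.$$
Symmetrizing the products of zero modes gives $G_i-G_{i+1}=D(h_i)_0+\frac{2i-n}4h_i$. Since $(\partial y)_0=-y_0$, the map $\operatorname{ev}_\xi$ is local, with $Q(y)=D(y)-(\xi+\alpha/2)\partial y$.

By (Y1), the non-primitive part of $\Delta\mathbf J(h)$ is $\frac12\sum_\gamma\gamma(h)(x_\gamma\otimes x_{-\gamma}-x_{-\gamma}\otimes x_\gamma)$. So the tensor product of a local homomorphism with $\operatorname{ev}_\xi$ is local, with
$$Q'(y)=Q(y)+\tfrac12j([y,e_\mu])\otimes e_\mu+D(y)-(\xi+\tfrac\alpha2)\partial y.\tag{6}$$
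For $y\in\mathfrak m$ we have $[y,e_\mu]\otimes e_\mu=[y,u_\mu]\otimes u_\mu+u_\mu\otimes[u_\mu,y]$. The mixed term of $R(y)$ for the total currents is $\frac12(u_\mu\otimes[u_\mu,y]+[u_\mu,y]\otimes u_\mu)$. Adding it to (6) and taking $\xi=c-\epsilon/2$ gives (5). ∎

## 4. The W-algebras

Let $V^c(\mathfrak k)$ be the universal affine vertex algebra with form $c\operatorname{tr}$, and put $q(y)=\frac12[y,u_\mu]_+\circ u_\mu$ for $y\in\mathfrak m$. Define vertex algebras with pairs as follows:

- $\mathcal A_0=\mathbb C$, with the zero pair;
- $\mathcal A_1=V^{\alpha/2+\epsilon}(\mathfrak k)$, with the pair $(\mathrm{id},q)$;
- $\mathcal A_{l+2}=\mathcal A_l\star A$.

The pair on $\mathcal A_l$ has level $c_l$. We shall show that it lies in $\mathcal W_l$, and $\Phi_l$ will be given by (4).

### Operator products

Put $\beta=(2\alpha+n)/4$ and $\rho(c)=c+n/4-\epsilon$.

**Lemma 5.** Let $x\in\mathfrak k$ and $y,y'\in\mathfrak m$.

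1. In $V^c(\mathfrak k)$ we have $x_{(1)}q(y)=\rho(c)[x,y]_+$.
2. In $\mathcal A_l$ we have $j(x)_{(1)}B(y)=\beta\,j([x,y]_+)$.
3. In $\mathcal A_{2L}$ we have $B(y)_{(3)}B(y')=\Gamma(L\alpha)\operatorname{tr}yy'$, where $\Gamma(c)=c\big(2\beta^2-(2c-\epsilon)\rho(c)\big)$.

*Proof.* For currents with form $\kappa$ we have $x_{(2)}(a\circ b)=0$ and
$$x_{(1)}(a\circ b)=\kappa(x,a)b+\kappa(x,b)a+\tfrac12[[x,a],b]+\tfrac12[[x,b],a].$$
If $v$ has weight two and is killed by all $x_{(2)}$, then
$$(a_{(-1)}b)_{(3)}v=b_{(1)}a_{(1)}v.\tag{7}$$

From (2) we obtain
$$[[x,[y,u_\mu]_+],u_\mu]=(\tfrac n2-2\epsilon)[x,y]_+,$$
$$[[x,u_\mu],[u_\mu,y]]=(\tfrac n2-\epsilon)[x,y],\qquad[[x,[u_\mu,y]],u_\mu]=-(\tfrac n2+\epsilon)[x,y].$$
The first identity gives part 1, since the tensor defining $q$ is symmetric. The other two give
$$x_{(1)}R(y)=\tfrac12(\alpha-\epsilon)[x,y].$$
For any $e\in\mathfrak{gl}_n$, (2) likewise gives
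$$e_{(1)}D(y)=\beta[e,y]_++\tfrac12\operatorname{tr}(e)\,y-\tfrac12\operatorname{tr}(ey)\,1.$$

Apply $j'(x)_{(1)}$ to (5). The mixed term contributes $c[x,y]$. Since $x_{(1)}\partial y=[x,y]$, all multiples of $[x,y]$ cancel. Part 2 follows by induction, starting from $l=0$ and from part 1, because $\rho(\alpha/2+\epsilon)=\beta$.

For part 3, the five summands of $B'(y)$ in (5) are mutually orthogonal for the $(3)$-product. For $D$ and $R$, use that $\theta$ fixes $D(y)$ and negates $R(y)$. For $\partial y$ against $D$ or $R$, use $(\partial y)_{(3)}=-3y_{(2)}$. The other cases follow from the vanishing of one-point functions in a tensor factor.

By (7) and the formulas above, the last four summands contribute the following multiples of $\operatorname{tr}yy'$:
$$-nc\alpha,\qquad\tfrac\alpha8(2n\alpha+n^2+4),\qquad-\tfrac n4\alpha(\alpha-\epsilon),\qquad-6\alpha\big(c+\tfrac{\alpha-\epsilon}2\big)^2.$$
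Their sum is $\Gamma(c+\alpha)-\Gamma(c)$, and $\Gamma(0)=0$. ∎

### The Miura map

Use the Dynkin grading of $\mathfrak g$, which is integral here. We need the following standard facts, valid at all levels [KW, DK, A].

**(W1)** $\mathcal W_l$ is freely generated by states indexed by a basis of $\mathfrak g^f=\bigoplus_{r=1}^lf^{r-1}\otimes\mathfrak a_r$. The $r$-th summand has weight $r$.

**(W2)** The Miura map sends $\mathcal W_l$ to the universal affine vertex algebra of $\mathfrak g_0$. The form on $\mathfrak g_0$ is the level form plus $\frac12(\mathrm{Killing}_{\mathfrak g}-\mathrm{Killing}_{\mathfrak g_0})$.

**(W3)** $\mathcal W_l/C_2\mathcal W_l=\mathbb C[f+\mathfrak g_{\ge0}]^{\exp\mathfrak g_{>0}}$, and the Miura map induces restriction to $f+\mathfrak g_0$.

Put $L=\lfloor l/2\rfloor$. Choose a weight basis of $\mathbb C^l$ in which the subdiagonal blocks of $f$ are $-1$. An element of $\mathfrak g_0$ has diagonal blocks
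$$(Y_1,\dots,Y_l)=(\theta X_L,\dots,\theta X_1,\ 2X_0,\ X_1,\dots,X_L),$$
with $X_s\in\mathfrak{gl}_n$ for $s\ge1$. The block $2X_0\in\mathfrak k$ is present only for odd $l$.

The Killing forms of $\mathfrak{so}_N$ and $\mathfrak{sp}_N$ are $(N-2)\operatorname{tr}$ and $(N+2)\operatorname{tr}$. So the form in (W2) is $\kappa$ on each $\mathfrak{gl}_n$ and $(\alpha/2+\epsilon)\operatorname{tr}$ on the middle $\mathfrak k$. Thus the target of the Miura map is $\mathcal A_l$.

Identify $\mathfrak g$ with $\mathfrak g^*$ by $\frac12\operatorname{tr}$. The normalization is immaterial, since the grading torus rescales $f$ and fixes $\mathfrak g_0$. A current $x^{(s)}$ in the $s$-th factor then has symbol $\operatorname{tr}xX_s$. Put
$$S(\lambda)=(\lambda+Y_1)\cdots(\lambda+Y_l)=\sum_rS_r\lambda^{l-r}.$$
Taking adjoints shows that $S_r\in\mathfrak a_r$. A *scalar point* $\zeta$ is a point with $X_0=0$ and $X_s=\zeta_s1$.

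**Lemma 6.** The symbol map identifies $\mathcal W_l/C_2\mathcal W_l$ with the polynomial algebra on the coordinates of $S_1,\dots,S_l$. The Miura map is injective, and its image contains $j(\mathfrak k)$ and $B(\mathfrak m)$.

*Proof.* For $Z\in f+\mathfrak g_{\ge0}$, the $(l,1)$ block of $(\lambda+Z)^{-1}$ is invariant under block upper unitriangular conjugation. Back substitution shows that its inverse is polynomial in $\lambda$ and $Z$, and equals $S(\lambda)$ on $f+\mathfrak g_0$. By (W3), the coordinates of the $S_r$ are symbols of elements of $\mathcal W_l$.

At a scalar point with the $\zeta_s^2$ distinct and nonzero,
$$\frac{dS(\lambda)}{S(\lambda)}=\frac{2\,dX_0}\lambda+\sum_{s\ge1}\Big(\frac{dX_s}{\lambda+\zeta_s}+\frac{\theta\,dX_s}{\lambda-\zeta_s}\Big).\tag{8}$$
This differential is injective, and $\dim\mathfrak g_0=\sum_{r\le l}\dim\mathfrak a_r$. So the coordinates are algebraically independent. Comparing Hilbert series with (W1) proves the first assertion. The free generators therefore have independent symbols, and injectivity follows from §2.

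We have $\sigma j(x)=\frac12\operatorname{tr}xS_1$, so the weight one space of $\mathcal W_l$ is $j(\mathfrak k)$. We claim that
$$\sigma B(y)=H_y:=\tfrac14\operatorname{tr}y\Big(\sum_iY_i^2-\sum_{i<i'}[Y_i,Y_{i'}]\Big)=-\tfrac12\operatorname{tr}y\big(S_2-\tfrac12S_1^2\big).\tag{9}$$
This is clear for $l=0,1$. Write $X=X_++X_-$ with $\theta X_\pm=\pm X_\pm$. Adding outer blocks $\theta X$ and $X$ changes $H_y$ by
$$\tfrac12\operatorname{tr}y\big([X_-,S_1]+X^2+[X_-,X_+]\big).$$
These are the symbols of the mixed term, of $D(y)$ and of $R(y)$ in (5). This proves (9).

Choose $w\in\mathcal W_l$ of weight two with symbol $H_y$. Then $w-B(y)=\partial v$ for some $v\in\mathcal A_l$ of weight one. By Lemma 5(2), $j(x)_{(0)}v=j(x)_{(1)}\partial v$ lies in $\mathcal W_l$. Hence so does
$$B([x,y])=j(x)_{(0)}w-\partial\big(j(x)_{(0)}v\big).$$
Since $[\mathfrak k,\mathfrak m]=\mathfrak m$, we are done. ∎

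### Generation

The next lemma covers two cases. The second is needed in §7.

- **Case 1.** $G=B(y)\in\mathcal A_l$, with $y\in\mathfrak m$.
- **Case 2.** $G=Q(y)\in A^{\otimes L}$, obtained by iterating (6), with $y\in\mathfrak{sl}_n$. In this case put $Y_i=X_i$ and $S(\lambda)=(\lambda+X_1)\cdots(\lambda+X_L)$.

**Lemma 7.** In both cases,
$$\{\sigma G,S_r\}=[y,S_{r+1}]-\tfrac12\big[[y,S_1],S_r\big]_+.\tag{10}$$
Moreover, for every state $v$ and scalar point $\zeta$,
$$\sigma(G_{(1)}v)(\zeta)=\alpha\,\frac d{d\tau}\Big|_{\tau=0}\sigma(v)\big(X_0=0,\ X_s=\zeta_s(1+\tau y)\big).\tag{11}$$

*Proof.* Regard $H_y$ as a function of independent matrices $Y_i$. Its trace-form gradient is
$$\nabla_i=\tfrac14\big([y,Y_i]_++[y,Y_{>i}-Y_{<i}]\big),$$
where $Y_{>i}=\sum_{i'>i}Y_{i'}$, and similarly for $Y_{<i}$.

In Case 1 this gradient lies in $\mathfrak g_0$ at points of $\mathfrak g_0$, and our form is $\frac12\operatorname{tr}$. In Case 2 the form is $\operatorname{tr}$, and $\sigma G=2H_y$ by (6). So in both cases $\{\sigma G,Y_i\}=2[Y_i,\nabla_i]$. Expanding shows that
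$$2[Y_i,\nabla_i]=M_{i-1}(\lambda+Y_i)-(\lambda+Y_i)M_i,\qquad M_i=\lambda y+\tfrac12[y,Y_{\le i}-Y_{>i}].$$
The Leibniz sum for $\{\sigma G,S(\lambda)\}$ now telescopes to (10).

For (11), factor the vertex algebra as $\mathcal H\otimes\mathcal A'$. Here $\mathcal H$ is generated by the currents $I^{(s)}$ of the identity matrices, and $\mathcal A'$ by the traceless currents. Then $G=G'+\frac1n\sum_sI^{(s)}\otimes y^{(s)}$ with $G'\in\mathcal A'$, so
$$G_{(1)}=G'_0+\frac1n\sum_{s,p}I^{(s)}_{-p}\,y^{(s)}_p.$$
Evaluating a symbol at $\zeta$ sees only the vacuum component in $\mathcal A'$. The operators $G'_0$ and $y_p^{(s)}$ with $p\le0$ never produce such a component. For $p\ge2$, the image of $I^{(s)}_{-p}$ has zero symbol.

Only $p=1$ remains. There $\frac1nI^{(s)}_{-1}$ multiplies the value by $\zeta_s$. The operator $y^{(s)}_1$ pairs with the weight one component in $\mathcal A'$, giving $\alpha$ times the derivative with respect to $X_s$ in the direction $y$. ∎

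For $v\in\mathcal W_l$ of weight $r$, with $1\le r\le l$, define its *linear part* $\ell(v)\in\mathfrak a_r$ by
$$\sigma v=\operatorname{tr}(\ell(v)S_r)+(\text{a polynomial in }S_1,\dots,S_{r-1}).$$
Then
$$\ell(B(y)_{(0)}v)=[\ell(v),y]\quad(r<l),\qquad\operatorname{tr}\ell(B(y)_{(1)}v)=\alpha r\operatorname{tr}(y\,\ell(v))\quad(r\text{ even}).\tag{12}$$

The first identity follows from (10) and the Leibniz rule. For the second, choose $\zeta$ with $S(\lambda)=\lambda^l-\lambda^{l-r}$, which is possible because $r$ is even. Along the curve in (11) we have $S_r=-(1+\tau y)^r$ and $S_1=\dots=S_{r-1}=0$. So (11) gives the claim.

For $\alpha\ne0$ and any pair, define equivariant linear maps $w_r:\mathfrak a_r\to V_r$ by $w_1=2j$ and
$$\begin{aligned}w_{r+1}(x)&=d_{r+1}^{-1}\,B(y_\mu)_{(0)}w_r([x,y_\mu])&&(x\in\mathfrak a_{r+1}^0),\\ w_r(1)&=\frac n{\alpha r\dim\mathfrak m}\,B(y_\mu)_{(1)}w_r(y_\mu)&&(r\text{ even}).\end{aligned}\tag{13}$$
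Here $d_r\in\{n+2\epsilon,n\}$ is the nonzero eigenvalue of $(\operatorname{ad}y_\mu)^2$ on $\mathfrak a^0_r$.

**Proposition 8.** If $\alpha\ne0$, then $\ell(w_r(x))=x$ for $r\le l$, and $w_1,\dots,w_l$ freely generate $\mathcal W_l$. In particular, $j$ and $B$ generate $\mathcal W_l$.

*Proof.* Induct using (12). Note that $\ell(w_r(1))$ is $\mathfrak k$-invariant and has trace $n$, so it equals $1$. The symbols of the $w_r$ are therefore free generators of $\mathcal W_l/C_2\mathcal W_l$. Hence the $w_r$ strongly generate, and their PBW monomials are independent by §2. ∎

## 5. The universal vertex algebra

Let $K=\mathbb C[\mathsf a^{\pm1},\Lambda]$. Let $\mathsf A$ be the version of $A$ over $\mathbb C[\mathsf a^{\pm1}]$ in which $\alpha$ is replaced by $\mathsf a$. The graded product
$$\Pi=\bigoplus_d\prod_{L\ge1}(\mathsf A^{\otimes L})_d$$
is a vertex algebra over $K$, with $\Lambda$ acting by $L$ on the $L$-th component. The pairs on the $\mathcal A_{2L}$ define a pair on $\Pi$ of level $\mathsf a\Lambda$.

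Let $\mathcal T\subset\Pi$ be the vertex $K$-subalgebra generated by this pair. Define $w_r(x)\in\mathcal T$ by (13).

**Proposition 9.** The PBW monomials in the $w_r(x)$, with $r\ge1$ and $x$ in a basis of $\mathfrak a_r$, form a $K$-basis of $\mathcal T$. For $\alpha\ne0$, the algebra $\mathcal T_\alpha$ embeds in the graded product of the $\mathcal W_{2L}$ with parameter $\alpha$.

*Proof.* By Proposition 8, any finite set of these monomials is independent at $(\mathsf a,\Lambda)=(\alpha,L)$ for all $\alpha\ne0$ and all large $L$. This proves independence over $K$. It also proves the embedding once we know that the monomials span.

Fix a PBW basis of $\mathsf A$. For nonvacuum basis vectors $b_1,\dots,b_p$ and $P\in K[t_1,\dots,t_p]$, consider the sequence
$$\Big(\sum_{1\le s_1<\dots<s_p\le L}P(s_1,\dots,s_p)\big|_{\Lambda=L}\;b_1^{(s_1)}\cdots b_p^{(s_p)}\Big)_{L\ge1}.$$
Let $\mathcal Q$ be the span of these sequences. Let $E$ be the complex span of those with $P\in\mathbb C[t_1,\dots,t_p]$.

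A polynomial of bounded degree that vanishes on all increasing tuples in $[1,L]$ is zero once $L$ is large. Hence each finite-dimensional subspace of $E$ injects into the $L$-th component for large $L$, and $\mathcal Q=E\otimes_{\mathbb C}K$.

The space $\mathcal Q$ is a vertex subalgebra. To see this, split a product of two such sums according to the relative order of their sites. For each relative order, the product of the two tensors is a fixed combination of tensors of basis vectors, some of which may be the vacuum. Sum out the vacuum sites one at a time, treating $0$ and $L+1$ as end sites. The sum of a polynomial over the integers strictly between two sites is polynomial in those sites. So the product lies in $\mathcal Q$. By (5), $j$ and $B$ take values in $\mathcal Q$, so $\mathcal T\subset\mathcal Q$.

Let $v\in\mathcal T$ have weight $d$ and length $e$. Let $\bar v\in E\otimes K$ be its part of length $e$, viewed as a sequence of differential polynomials. Let $F_1,\dots,F_N$ be the differential monomials in the coordinates of the $S_r$ that have weight $d$ and length $e$. They are independent elements of $E$, with constant polynomials $P$.

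For $\alpha\ne0$ and large $L$, the specialization of $v$ lies in $\mathcal W_{2L}$. So the specialization of $\bar v$ lies in $\sum\mathbb CF_i$. These points $(\alpha,L)$ are Zariski dense, so $\bar v\in\sum KF_i$.

Apply this to $v=w_r(x)$. By Proposition 8, $\sigma w_r(x)-\operatorname{tr}xS_r$ is a polynomial over $K$ in $S_1,\dots,S_{r-1}$. This triangular substitution is invertible over $K$. For general $v$, therefore, $\bar v$ is the leading term of a $K$-combination of PBW monomials. Subtract this combination and induct on $e$. ∎

For $v\in\mathcal T$ of weight $r$, let $\ell(v)\in\mathfrak a_r\otimes K$ be its coefficient on $w_r$. By Zariski density, (12) and Lemma 5(2),(3) hold in $\mathcal T$, with $(\alpha,L)$ replaced by $(\mathsf a,\Lambda)$. They therefore hold in all specializations of $\mathcal T$.

**Proposition 10 (evaluation).** Let $\alpha\ne0$ and $\eta=\pm1$, and define $c$ by $\rho(c)=\eta\beta$. There is a homomorphism $\mathcal T_\alpha\to V^c(\mathfrak k)$ with
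$$\Lambda\mapsto c/\alpha,\qquad j(x)\mapsto x,\qquad B(y)\mapsto\eta\,q(y).$$

*Proof.* First let $\alpha\notin\mathbb Q$. Put $T=\mathcal T_\alpha/(\alpha\Lambda-c)$, so that $T_0=\mathbb C$ and $T_1=j(\mathfrak k)$. Put $b(y)=B(y)-\eta q(y)$, with $q$ formed from the currents $j$. We show that the $b(y)$ generate a proper ideal.

Since $\alpha\ne-n$, each $\mathcal W_{2L}$ has noncritical level. It therefore has a $\mathfrak k$-invariant conformal vector inducing its grading [KW]. By equivariance, its Virasoro mode $\mathsf L_1$ kills $j(\mathfrak k)$, $B(\mathfrak m)$ and $q(\mathfrak m)$. The componentwise operator $\mathsf L_1$ thus preserves $\mathcal T_\alpha$ and descends to $T$.

So $T$ is a Möbius vertex algebra with $\mathsf L_1T_1=0$. Such an algebra is spanned by derivatives of quasi-primary states, and quasi-primary states of different weights have zero two-point function. The state $b(y)$ is quasi-primary.

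We check that $a_{(3)}b(y)=0$ for every $a\in T_2$. By Proposition 9, there are four kinds of state to consider: $w_2(1)$, derivatives of currents, products of two currents, and $B(y')$.

The first two kinds pair to zero with $b(y)$ by equivariance. Equivariance also gives $j(x)_{(2)}b(y)=0$, and Lemma 5 gives $j(x)_{(1)}b(y)=0$. So products of two currents pair to zero by (7).

Finally, (7), Lemma 5(2) and (2) give
$$B(y')_{(3)}q(y)=q(y)_{(3)}B(y')=\tfrac12\beta c(n-2\epsilon)\operatorname{tr}yy'.$$
Using $\eta\beta=\rho=\rho(c)$ and Lemma 5(3), we obtain
$$B(y')_{(3)}b(y)=c\rho\Big(2\rho-(2c-\epsilon)-\frac{n-2\epsilon}2\Big)\operatorname{tr}yy'=0.$$

Thus $b(y)$ has zero two-point function with every state. The ideal generated by $b(\mathfrak m)$ is spanned by the states $a_{(p)}\partial^ib(y)$, so it does not contain the vacuum. The quotient is nonzero and is generated by $j(\mathfrak k)$.

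Since $c\notin\mathbb Q$, the algebra $V^c(\mathfrak k)$ is simple: by the Sugawara formula, a singular vector of positive weight would force $c$ to be rational. So the quotient is $V^c(\mathfrak k)$, as required.

Now regard $c$ as a linear function of $\mathsf a$. Using Proposition 9, define a $\mathbb C[\mathsf a^{\pm1}]$-linear map $\mathcal T/(\mathsf a\Lambda-c)\to V^c(\mathfrak k)$ by sending each PBW monomial to the same expression in the pair $(\mathrm{id},\eta q)$. The assertions that it preserves all products and sends $B$ to $\eta q$ are Laurent polynomial identities in $\mathsf a$. They hold outside $\mathbb Q$, hence at every $\alpha\ne0$. ∎

## 6. Proof of Theorem A

**Lemma 11.** Let $(\alpha',\eta)$ be $(\alpha,1)$ or $(-\alpha-n,-1)$, and assume $\alpha'\ne0$. Give $\mathcal T_{\alpha'}$ the pair $(j,\eta B)$. For every $L\ge0$, the pair on
$$V=\mathcal T_{\alpha'}\star A_\alpha\star\dots\star A_\alpha\qquad(L\text{ factors }A_\alpha)$$
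is admissible for $TY_\alpha$.

*Proof.* Let $F$ be a homogeneous polynomial in the generators of $TY_\alpha$ that lies in $N_m$. By Lemma 1, its image in $M_m(V)$ is a finite sum $\sum_iP_i(\Lambda)F_i1_m$. Here the $F_i$ are distinct $m$-standard monomials in the modes of the $w_r$ and of the currents of $A_\alpha^{\otimes L}$.

Map $V$ to $A_{\alpha'}^{\otimes N}\otimes A_\alpha^{\otimes L}$ by taking the $N$-th component. The resulting pair is restricted, by Lemma 4. Hence $\sum_iP_i(N)F_i1_m=0$ there.

For large $N$, the finitely many generators involved have algebraically independent symbols, by Proposition 8. Lemma 2 gives $P_i(N)=0$ for all large $N$. So every $P_i$ is zero. ∎

**Existence.** For even $l$, the pair on $\mathcal A_l$ is admissible by Lemma 4.

For $l=2L+1$, choose $(\alpha',\eta)$ as in Lemma 11. At least one of the two choices is available. In either case $\eta\beta(\alpha')=\beta(\alpha)=\rho(\alpha/2+\epsilon)$. So Proposition 10 maps $\mathcal T_{\alpha'}$ with the pair $(j,\eta B)$ to $\mathcal A_1$ with the pair $(\mathrm{id},q)$. Tensoring with $A^{\otimes L}$ and applying Lemma 11, we see that the pair on $\mathcal A_l$ is admissible.

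By Lemma 6, this pair lies in $\mathcal W_l$. By Lemmas 1, 2 and 6, the map $M_m(\mathcal W_l)\to M_m(\mathcal A_l)$ is injective for every $m$. So the pair is admissible on $\mathcal W_l$, and (4) defines $\Phi_l$.

**Surjectivity.** By (1) and Lemma 5,
$$[j(x)_p,B(y)_0]=B([x,y])_p+p\beta\,j([x,y]_+)_p.$$
The module $\mathfrak m$ is irreducible and contains a nonzero diagonal matrix. Taking first $p=0$ and then arbitrary $p$, we find that the image of $\Phi_l$ contains all modes of $j$ and $B$. Its closure therefore contains all modes of the vertex subalgebra they generate.

That subalgebra is $\mathcal W_l$ when $l=1$, and also when $\alpha\ne0$ by Proposition 8. Lemma 3 gives surjectivity.

**Failure when $\alpha=0$ and $l\ge2$.** Each $\mathfrak{sl}_n\subset A$ now has level zero, so we may set its currents to zero. This gives a homomorphism $\mathcal A_l\to\mathcal A_{l-2L}\otimes\mathcal H$. Here $\mathcal H$ is the Heisenberg algebra on $I^{(1)},\dots,I^{(L)}$, each of norm $n^2$.

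By (5), $j$ and $B$ map into $\mathcal A_{l-2L}\otimes1$. So the closure of the image of $\Phi_l$ maps into the centralizer of $I^{(1)}_1$.

On the other hand, $\mathcal W_l$ contains a weight two state with symbol $\operatorname{tr}S_2$. Its image $w$ has symbol $-\frac1n\sum_s(I^{(s)})^2$. Hence $[I^{(1)}_1,w_0]=-2nI^{(1)}_1\ne0$, and the image of $\Phi_l$ is not dense. ∎

## 7. Proofs of Theorems B and C

Let $\phi_L:\widehat Y_\alpha\to\mathcal U(A^{\otimes L})$ be the local homomorphism that gives the pair on $\mathcal A_{2L}$. Write $j,Q$ for its fields.

**Proposition 12.** Let $\alpha\ne0$. If a homogeneous $F\in\widehat Y_\alpha$ satisfies $\phi_L(F)\in N_m$ for all $L$, then $F\in N_m$.

*Proof.* We construct a spanning set of $\widehat Y_\alpha/N_m$ and show that its images are independent.

*Spanning.* Extend $\mathbf J$ linearly to $\mathfrak{sl}_n$ as follows. For each root vector $x$, choose a diagonal $h$ with $[h,x]=x$ and put $\mathbf J(x)=[\mathbf J(h),x]$. By equivariance, $\phi_L\mathbf J(y)=Q(y)_0$ for all $y\in\mathfrak{sl}_n$.

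In this proof, $e_\mu$ is an orthonormal basis of $\mathfrak{sl}_n$. Fix $h\in\mathfrak{sl}_n$ with $\operatorname{tr}h^2=1$. For $r\ge1$ and $p\in\mathbb Z$, put
$$E_1(x,p)=xt^p,\qquad E_{r+1}(x,p)=\tfrac1{2n}\big[\mathbf J(e_\mu),E_r([e_\mu,x],p)\big],$$
$$Z_r(p)=[E_2(h,1),E_r(h,p-1)]-[E_2(h,0),E_r(h,p)].$$

The module $M=\widehat Y_\alpha/N_m$ is a quotient of $Y_\alpha$, so it inherits the filtration of (Y3). The infinite sum in $\mathbf J$ acts finitely on each vector and preserves this filtration. Computing brackets in $\mathfrak s$, we find that $E_r(x,p)$, $Z_r(p)$ and $\mathbf c$ act on $\operatorname{gr}M$ as
$$xt^p\mathsf v^{r-1},\qquad t^p\mathsf v^r\,dt/t,\qquad dt/t.$$
As $x$ runs over a basis of $\mathfrak{sl}_n$, these elements form a basis of $\mathfrak s$. Hence $M$ is spanned over $\mathbb C[\mathbf c]$ by the $m$-standard monomials in the $E_r(x,p)$ and $Z_r(p)$.

*Images.* Use the notation of Case 2 of Lemma 7, and let $r\le L$. By (1), $\phi_LE_r(x,p)$ equals $U_r(x)_p$ plus modes of lower weight states, where
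$$U_1=j,\qquad U_{r+1}(x)=\tfrac1{2n}Q(e_\mu)_{(0)}U_r([e_\mu,x]).$$
By (10),
$$\sigma U_r(x)=(-1)^{r-1}\operatorname{tr}xS_r+(\text{a polynomial in }S_1,\dots,S_{r-1}).\tag{14}$$
By equivariance, these symbols vanish at scalar points.

In $\phi_LZ_r(p)$, the terms of weight $r+1$ cancel. By (1), the state of weight $r$ that remains is $U_2(h)_{(1)}U_r(h)$ plus a sum of $(0)$-products. By skew-symmetry, $U_2(h)-Q(h)$ is a derivative. So this state is also $Q(h)_{(1)}U_r(h)$ plus a sum of $(0)$-products.

Poisson brackets vanish at scalar points. Along the curve in (11) we have $S_i=\mathrm e_i(\zeta)(1+\tau h)^i$, where $\mathrm e_i$ is the elementary symmetric polynomial. By (11) and (14), the symbol of our state restricts on scalar points to
$$(-1)^{r-1}\alpha r\,\mathrm e_r(\zeta)+(\text{a polynomial in }\mathrm e_1,\dots,\mathrm e_{r-1}).\tag{15}$$

*Independence.* Take a scalar point with distinct $\zeta_s$. As in (8), the entries of $S_1,\dots,S_L$ have independent differentials there. So the differentials of the functions (14) are independent, and they vanish on scalar directions. Since $\alpha\ne0$, the differentials of the functions (15) are independent on scalar directions. Thus Lemma 2 applies to the images of the $E_r(x,p)$ and $Z_r(p)$ with $r\le L$.

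Write $F1_m=\sum_iP_i(\mathbf c)F_i1_m$ with distinct standard monomials $F_i$. Applying $\phi_L$ gives $P_i(L\alpha)=0$ for all large $L$. Hence every $P_i$ is zero, and $F\in N_m$. ∎

**Proof of Theorem B.** Free generation is Proposition 9. Lemma 11 with $L=0$ and $\eta=1$ gives a homomorphism $\Phi_\infty:TY_\alpha\to\mathcal U(\mathcal T_\alpha)$ preserving the $N_m$. It is surjective by the argument of §6, because $j$, $B$ and $\Lambda=\Phi_\infty(\mathbf c)/\alpha$ generate $\mathcal T_\alpha$.

Each $\phi_L|_{TY_\alpha}$ factors through $\Phi_\infty$. Proposition 12 therefore gives $\Phi_\infty^{-1}(N_m)=TY_\alpha\cap N_m$ for all $m$. So $\Phi_\infty$ is a topological isomorphism. The last assertion is (3). ∎

**Proof of Theorem C.** We first construct a homomorphism $\mathcal T_\alpha\to\mathcal W_l$ preserving the pairs. For $l=2L$, take the $L$-th component.

For $l=2L+1$, consider the shift of sequences $(v_N)_N\mapsto(v_{N+L})_N$. By (5), it defines a homomorphism $\mathcal T_\alpha\to\mathcal T_\alpha\star A\star\dots\star A$ that preserves the pairs and sends $\Lambda$ to $\Lambda+L$. Compose it with the map of Proposition 10 for $\eta=1$.

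In both cases we obtain a map $\psi:T=\mathcal T_\alpha/(\alpha\Lambda-c_l)\to\mathcal W_l$. It induces $\Phi_l$, as one sees on generators.

By Propositions 8 and 9, $\psi$ is surjective, and it is bijective in weights at most $l$. For each $x\in\mathfrak a_{l+1}$ there is a unique $z(x)\in\ker\psi$ of weight $l+1$ with $\ell(z(x))=x$. It is $w_{l+1}(x)$ minus the PBW expansion of $\psi(w_{l+1}(x))$ in $w_1,\dots,w_l$.

Let $\mathcal I\subset\ker\psi$ be the ideal generated by $z(\mathfrak a^0_{l+1})$. We claim that $\ell(\mathcal I_r)=\mathfrak a_r$ for all $r>l$. The first identity in (12) gives the traceless parts by induction, because $[\mathfrak a_r^0,\mathfrak m]=\mathfrak a_{r+1}^0$. For even $r$, the second identity then gives an element of nonzero trace, because $\alpha\ne0$.

Therefore $T/\mathcal I$ is strongly generated by $w_1,\dots,w_l$. Their PBW monomials span $T/\mathcal I$ and are independent in $\mathcal W_l$. So $\mathcal I=\ker\psi$.

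Let $\mathcal J\subset\mathcal U(\mathcal T_\alpha)$ be the closed ideal described in the theorem. Clearly $\mathcal J\subset\ker\Phi_l$. The states all of whose modes lie in $\mathcal J$ form a vertex ideal, and by the above it contains the kernel of $\mathcal T_\alpha\to\mathcal W_l$. Hence the action on $\mathcal U(\mathcal T_\alpha)/(\mathcal J+N_m)$ factors through $\mathcal U(\mathcal W_l)$. This gives $\ker\Phi_l\subset\mathcal J+N_m$ for every $m$. Since $\mathcal J$ is closed, $\ker\Phi_l=\mathcal J$. ∎
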